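\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imun}{\sqrt{-1}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ccal}{\mathscr{C}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ban}{{\rm Ban}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact isometry and optimal constants\\ for the multiplication in the section ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Finski proved that multiplication in the section ring of a positive line bundle is, modulo its kernel and a normalization, approximately isometric for the $L^2$ and $L^\infty$-norms, and isometric up to a factor $4^n$ for the $L^1$-norms. We show that for the $L^\infty$-norms it is an exact isometry in all large degrees. This holds for positive $\ccal^2$-metrics, and can fail for positive $\ccal^{1,1}$-metrics and for smooth semipositive ones.

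For every finite $p\geq1$, we then prove an $L^p$-statement and compute its error term, which is given by the scalar curvature. For the projective tensor product of $L^1$-norms, we identify the optimal constants. In this case multiplication is asymptotically isometric if and only if one degree is negligible with respect to the other.

\tableofcontents

\section{Introduction}

A metric on an ample line bundle puts norms on all graded pieces of the section ring. Since sections of high degree are sums of products of sections of lower degree, one may ask how accurately the norms in low degrees determine those in high degrees. In this article we give sharp answers to this question.

Let $X$ be a complex projective manifold of dimension $n\geq1$, and let $L$ be an ample line bundle with a Hermitian metric $h^L$ of class $\ccal^2$. We call $h^L$ \textit{positive} if the continuous form $\omega:=c_1(L,h^L)$ is positive definite. For $p\in[1,\infty]$, let $\ban^p_k=\|\cdot\|_p$ be the $L^p$-norm on $H^0(X,L^k)$ defined by $h^L$ and $dv_X:=\omega^n/n!$. Let $\ban^p_{k,l}$ be the $L^p$-norm on
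\[
H^0(X,L^k)\otimes H^0(X,L^l)=H^0(X\times X,L^k\boxtimes L^l).
\]
For $p=2$, this is the Hermitian tensor norm. For $p=\infty$, it is the injective tensor norm $\ban^\infty_k\otimes_\epsilon\ban^\infty_l$, and likewise for more factors, cf. \cite[Theorem 3.6]{Fin}.

In large degrees, the multiplication map
\begin{equation}\label{eq_mult}
H^0(X,L^{k_1})\otimes\cdots\otimes H^0(X,L^{k_q})\to H^0(X,L^{k_1+\cdots+k_q})
\end{equation}
is surjective, so a norm $N$ on its source induces a quotient norm $[N]$ on its target. For instance, the projective tensor norm $\otimes_\pi$ gives
\[
[\ban^1_k\otimes_\pi\ban^1_l](f)=\inf\Big\{\sum\|g_i\|_1\|h_i\|_1\;;\;f=\sum g_ih_i\Big\},
\]
where $g_i$, $h_i$ have degrees $k$, $l$. We put
\[
\mu:=\frac{kl}{k+l},\qquad
\theta:=\frac1k+\frac1l-\frac1{k+l},\qquad
K_{k,l}:=\Big(\frac\mu2\Big)^n\cdot\frac{[\ban^1_k\otimes_\pi\ban^1_l]}{\ban^1_{k+l}}.
\]
Ratios of norms are viewed as functions on non-zero sections. For smooth positive $h^L$, Finski \cite[Theorem 1.1]{Fin} proved that
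\begin{equation}\label{eq_fin}
\begin{gathered}
\frac{[\ban^\infty_{k,l}]}{\ban^\infty_{k+l}}=1+O(\theta),\qquad
\mu^{\frac n2}\cdot\frac{[\ban^2_{k,l}]}{\ban^2_{k+l}}=1+O(\theta),\\
4^{-n}-O(\theta)\leq K_{k,l}\leq4^n+O(\theta).
\end{gathered}
\end{equation}
We sharpen all three statements. Our main result says that the first one has no error term.

\begin{thm}\label{thm_sup}
Let $h^L$ be positive and of class $\ccal^2$. There is $k_0$ such that for all $q\geq2$ and $k_1,\ldots,k_q\geq k_0$, we have
\[
[\ban^\infty_{k_1}\otimes_\epsilon\cdots\otimes_\epsilon\ban^\infty_{k_q}]=\ban^\infty_{k_1+\cdots+k_q}.
\]
Moreover, the map (\ref{eq_mult}) has a linear isometric right inverse.
\end{thm}

\begin{rem}
a) Thus the finitely many norms $\ban^\infty_k$, $k_0\leq k<2k_0$, together with the ring structure, determine exactly the sup-norms in all higher degrees.

b) For the Fubini-Study metric on the projective space, the statement follows from Banach's theorem \cite{Banach} that polarization preserves the norm of a homogeneous polynomial on a Hilbert space.

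c) One can replace neither $\ccal^2$ by $\ccal^{1,1}$, nor positivity by semipositivity. In both cases the ratio of the two norms need not even tend to $1$, see Proposition \ref{prop_ex}.
\end{rem}

For finite $p$, the error term is present, and we can compute it. When $h^L$ is smooth, let $S$ be the Riemannian scalar curvature of $\omega$.

\begin{thm}\label{thm_lp}
Let $h^L$ be positive and of class $\ccal^2$, and let $1\leq p<\infty$. As $k,l\to\infty$, uniformly on non-zero sections, we have
\begin{equation}\label{eq_lp1}
\Big(\frac{p\mu}2\Big)^{\frac np}\cdot\frac{[\ban^p_{k,l}]}{\ban^p_{k+l}}\to1.
\end{equation}
If $h^L$ is smooth, then uniformly in $f\in H^0(X,L^{k+l})$, we have
\begin{equation}\label{eq_lp2}
\Big(\frac{p\mu}2\Big)^{n}\cdot[\ban^p_{k,l}](f)^p=\int_X|f|^p\Big(1-\frac{S}{4\pi p}\,\theta+o(\theta)\Big)dv_X.
\end{equation}
\end{thm}

\begin{rem}
Testing (\ref{eq_lp2}) on peak sections, we see that the minimum and the maximum of the ratio (\ref{eq_lp1}) are $1-\frac{\max S}{4\pi p^2}\theta+o(\theta)$ and $1-\frac{\min S}{4\pi p^2}\theta+o(\theta)$. For $p=2$, this gives the optimal constants in the second estimate of (\ref{eq_fin}). In particular, the two norms are proportional up to $1+o(\theta)$ if and only if $S$ is constant.
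\end{rem}

It remains to treat $K_{k,l}$. In \cite[Remark 1.2b)]{Fin}, Finski notes that $4^n$ is not optimal and suggests that it cannot be replaced by $1$. To describe the optimal constant, for $\alpha>0$ consider the Fock space $\fock_\alpha$ of entire functions on $\comp^n$ with finite norm
\[
\|g\|_{(\alpha)}:=\Big(\frac\alpha2\Big)^n\int_{\comp^n}|g(z)|e^{-\pi\alpha|z|^2/2}dz,
\]
where $dz$ is the Lebesgue measure. For $t\in]0,\frac12]$ and a polynomial $P$, we put
\[
\|P\|_{\odot,t}:=\inf\Big\{\sum\|g_i\|_{(t)}\|h_i\|_{(1-t)}\;;\;P=\sum g_ih_i\Big\},\qquad
\kappa_n(t):=\sup_{P\neq0}\frac{\|P\|_{\odot,t}}{\|P\|_{(1)}},
\]
where the sums are finite and $g_i,h_i$ are polynomials.

\begin{thm}\label{thm_proj}
Let $h^L$ be smooth and positive. There are $C,k_0$ such that for $l\geq k\geq k_0$,
\begin{equation}\label{eq_proj1}
\big|\min K_{k,l}-1\big|\leq\frac Ck,\qquad
\max K_{k,l}\leq\Big(1+\frac Ck\Big)\Big(1+\sqrt{\frac k{k+l}}\Big)^n.
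\end{equation}
If $k\to\infty$ and $\frac k{k+l}\to t\in]0,\frac12]$, then $\max K_{k,l}\to\kappa_n(t)$. Finally,
\begin{equation}\label{eq_proj2}
1<\kappa_n(t)\leq(1+\sqrt t)^n,\qquad\text{and}\qquad
\kappa_n(t)=1+n\sqrt t+o(\sqrt t)\ \text{ as }t\to0.
\end{equation}
\end{thm}

\begin{rem}
a) Hence, for $l\geq k\to\infty$, the ratio $K_{k,l}$ tends uniformly to $1$ if and only if $k/l\to0$. In all regimes, the interval $[4^{-n},4^n]$ shrinks to a subinterval of $[1,(1+2^{-1/2})^n]$.

b) The optimal constant $\kappa_n(t)$ depends on $(X,L,h^L)$ only through $n$. We do not have a closed formula for it.
\end{rem}

We now describe the methods and the related works. As in \cite{Fin}, we view multiplication as the restriction from $X\times X$ to the diagonal $\Delta$. Extension from a submanifold with control of the sup-norm was obtained with a subexponential loss by Zhang \cite{Zhang} and Bost \cite{Bost}, and with the loss $1+O(k^{-1/2})$ by Finski \cite[Theorem 1.10]{FinOT}. The later papers \cite{FinSub}, \cite{FinBig} treat much more general norms, but up to subexponential factors. To our knowledge, (\ref{eq_fin}) has remained the most precise result on the multiplication map.

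The proof of (\ref{eq_fin}) uses the asymptotics of the $L^2$-minimal extension. We use a different extension. We fiber a neighborhood of $\Delta$ by complex balls, along which the weight of $L^k\boxtimes L^l$ has a non-degenerate minimum on $\Delta$. We extend a section constantly along the fibers, and make it holomorphic by a small correction vanishing to \textit{second} order on $\Delta$. The decay of the weight absorbs such a correction completely, and this gives Theorem \ref{thm_sup}.

Theorem \ref{thm_lp} follows by integration along the same fibers. For $p=2$, its coefficient is the one suggested by Lu's expansion of the Bergman kernel \cite{Lu} and by Finski's multiplicative defect \cite{FinToepl}, \cite{Fin}. The finiteness of $\kappa_n(t)$ belongs to the theory of Hankel forms of Janson-Peetre-Rochberg \cite{JPR}. Our upper bound comes from a reproducing formula involving dilations, and the matching lower bound comes from a Hankel form built on a theta function. Other borrowed tools are credited where they appear.

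Section \ref{sect_prel} contains the local geometry and the estimates for the $\dbar$-equation. Theorems \ref{thm_sup} and \ref{thm_lp} are proved in Section \ref{sect_lp}, and Theorem \ref{thm_proj} in Section \ref{sect_proj}.

\textbf{Notation.} By symmetry, we assume $k\leq l$, and $k$ is always sufficiently large. We write
\[
m:=k+l,\qquad t:=k/m,\qquad s:=l/m.
\]
Then $ks=lt=\mu\in[\frac k2,k]$ and $\theta=(1-st)/\mu\in[\frac1k,\frac2k]$. The constants $c,C>0$, and those implicit in $O(\cdot)$, do not depend on the degrees, on points or on sections. Lengths of tangent vectors $Z$ and the Lebesgue measure $dZ$ refer to $\omega$. We fix a smooth K\"ahler form $\omega_0$, equal to $\omega$ if $h^L$ is smooth, and denote its distance by $d$. On $X\times X$, we use the K\"ahler form $\Omega:=k\omega_0\oplus l\omega_0$ and its distance $d_\Omega$.

\section{Geometry and analysis near the diagonal}\label{sect_prel}

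This section prepares the two ingredients of our extension operator: a fibration of a neighborhood of $\Delta$, and a solution of the $\dbar$-equation with pointwise bounds. We treat in parallel the \textit{$\ccal^2$ case} and the \textit{smooth case}, according to the regularity of $h^L$.

\subsection{Adapted charts and the barycentric fibration}

We fix $\delta\in]0,\frac14]$. Unless stated otherwise, constants may depend on it.

\begin{lem}\label{lem_chart}
There are $r_0>0$, holomorphic charts $\phi_a:\{Z\in T_aX;|Z|<r_0\}\to X$, and isomorphisms $e_a(Z):L_a\to L_{\phi_a(Z)}$ holomorphic in $Z$, with the following properties. They are smooth in $(a,Z)$, we have $\phi_a(0)=a$, $d\phi_a(0)={\rm Id}$, $e_a(0)={\rm Id}$, and $\varphi_a:=-\log|e_a|$ satisfies
\begin{equation}\label{eq_c2}
\Big|\varphi_a(Z)-d\varphi_a(0)Z-\frac\pi2|Z|^2\Big|\leq\delta|Z|^2.
\end{equation}
In the smooth case, we can arrange in addition that for polynomials $R_a$ of bidegree $(2,2)$,
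\begin{equation}\label{eq_boch}
\varphi_a(Z)=\frac\pi2|Z|^2+R_a(Z)+O(|Z|^5).
\end{equation}
\end{lem}

\begin{proof}
Embed $X$ in a projective space. The affine chart centered at $a$, followed by the orthogonal projection to $T_aX$, gives a smooth family of holomorphic charts. A smooth family $e_a$ is obtained from local frames of $L$ by a partition of unity in the variable $a$. The term of bidegree $(1,1)$ in the Taylor expansion of $\varphi_a$ is $\frac\pi2|Z|^2$. The term of bidegree $(2,0)$ is continuous in $a$, so we can make it uniformly small by multiplying $e_a$ by the exponential of a quadratic form depending smoothly on $a$. This gives (\ref{eq_c2}) for small $r_0$.

In the smooth case, we use the normalization of Bochner \cite{Bochner}. Multiplying $e_a$ by the exponential of a polynomial, we remove the terms of bidegree $(j,0)$, $j\leq4$. Then, for $j=2,3$ successively, a substitution $Z\mapsto Z+P_j(Z)$, with $P_j$ holomorphic and homogeneous of degree $j$, removes the term of bidegree $(j,1)$. These polynomials are uniquely determined by the Taylor coefficients, and so depend smoothly on $a$.
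\end{proof}

For a section $f$ of $L^j$, we write $f_a(Z):=e_a(Z)^{-j}f(\phi_a(Z))\in L_a^j$, and identify $L_a$ with $\comp$ isometrically. By \textit{coordinates centered at $a_0$} we mean the chart $\phi_{a_0}$, the induced trivialization of $TX$, and the trivialization $e_{a_0}$ of $L$. In these coordinates, for $a$ near $0$, we have
\begin{equation}\label{eq_change}
\phi_a(Z)=a+Z+\Gamma(a,Z),\qquad\log e_a(Z)=\ell(a)Z+G(a,Z),
\end{equation}
where $\ell(a)$ is a linear form, and $\Gamma,G$ are holomorphic in $Z$ and vanish to second order at $Z=0$. They also vanish for $a=0$, so both are $O(|a||Z|^2)$. In the smooth case, moreover,
\begin{equation}\label{eq_G}
\ell(a)=\pi\overline a+O(|a|^3),\qquad G(a,Z)=O(|a|^2|Z|^2+|a||Z|^3).
\end{equation}
Indeed, with $\varphi:=\varphi_{a_0}$, the function $\varphi_a=\varphi\circ\phi_a-\varphi(a)-\Re\log e_a$ has no terms of bidegrees $(1,0)$ and $(2,0)$. Hence $\ell(a)=2\partial\varphi(a)$, and the quadratic part of $G$ is $\partial^2\varphi(a)(Z,Z)+O(|\partial\varphi(a)||a||Z|^2)$. Now apply (\ref{eq_boch}).

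We define the \textit{barycentric fibration} by
\[
\Phi(a,Z):=\big(\phi_a(sZ),\phi_a(-tZ)\big)\in X\times X.
\]
For a small $r>0$, independent of $t\in[0,\frac12]$, it is a diffeomorphism from $\{|Z|<2r\}\subset TX$ onto a neighborhood of $\Delta$, and $d(x,y)$ is comparable to $|Z|$ for $(x,y)=\Phi(a,Z)$. We fix a smooth function $\chi:TX\to[0,1]$, equal to $1$ for $|Z|\leq r$ and compactly supported in $\{|Z|<2r\}$.

In the trivialization $e_a(sZ)^k\otimes e_a(-tZ)^l$, a section $F$ of $L^k\boxtimes L^l$ restricts on the fiber over $a$ to a function $F_a(Z)\in L^m_a$, which is holomorphic if $F$ is. We have
\[
|F(\Phi(a,Z))|=|F_a(Z)|e^{-W_a(Z)},\qquad W_a(Z):=k\varphi_a(sZ)+l\varphi_a(-tZ).
\]
Let $J_a(Z)\,dZ\,dv_X(a)$ be the pull-back of $dv_X\otimes dv_X$ by $\Phi$. As $ks=lt$, the linear terms in $W_a$ cancel. As $ks^2+lt^2=\mu$ and $J_a(0)=1$, for small $r$ we get
\begin{equation}\label{eq_W}
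\Big|W_a(Z)-\frac\pi2\mu|Z|^2\Big|\leq\delta\mu|Z|^2,\qquad|J_a(Z)-1|\leq\delta.
\end{equation}
In particular, $\mu|Z|^2\leq W_a(Z)\leq2\mu|Z|^2$.

In coordinates centered at $a_0$, the affine barycenter of $(x,y)=\Phi(a,Z)$ is
\[
b:=tx+sy=a+t\Gamma(a,sZ)+s\Gamma(a,-tZ).
\]
So along the fiber $a=0$, we have $x-y=Z$ and
\begin{equation}\label{eq_db}
db=({\rm Id}+A(Z))\,da,\qquad A(Z)=O(t|Z|^2).
\end{equation}
Here $A(Z)$ is $\real$-linear, and $A(Z)\xi$ is holomorphic in $Z$ for each $\xi$.

\begin{lem}\label{lem_WJ}
In the smooth case, put $\square:=\sum\partial^2/\partial Z_j\partial\overline Z_j$ and $\rho_a:=\frac2\pi\square R_a$. Then $\square\rho_a=-S(a)/4$, and for some uniformly bounded holomorphic quadratic forms $Q_a$,
\begin{align*}
W_a&=\frac\pi2\mu|Z|^2+\mu(s^3+t^3)R_a+O(\mu|Z|^5),\\
\log J_a&=(s^2+t^2)\rho_a+\Re Q_a+O(|Z|^3).
\end{align*}
\end{lem}

\begin{proof}
The first expansion follows from (\ref{eq_boch}). In the chart $\phi_a$, the density of $dv_X$ is $\det(\frac2\pi\partial_i\dbar_j\varphi_a)=\exp(\rho_a+O(|Z|^3))$, which gives the formula for $S(a)$. The linear map $(x,y)\mapsto(b,x-y)$ preserves volume. Hence, by (\ref{eq_db}), $J_a(Z)$ is the product of $\det_\real({\rm Id}+A(Z))$ and of the densities at $sZ$ and $-tZ$. Finally, the real trace of $A(Z)$ is pluriharmonic and $O(|Z|^2)$.
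\end{proof}

\subsection{Pointwise estimates for the $\dbar$-equation}

We begin with two standard facts. The first is the H\"ormander-Demailly estimate \cite[Corollary 5.3]{Dem}. On a projective manifold with a K\"ahler form $\Omega$, consider a line bundle with a possibly singular metric, whose curvature plus ${\rm Ric}(\Omega)$ is at least $c\Omega$. Then every $\dbar$-closed $L^2$-form $\alpha$ of type $(0,1)$ with values in this bundle equals $\dbar u$ with $\|u\|_{L^2}\leq C\|\alpha\|_{L^2}$, where $C$ depends only on $c$.

The second is local. Since $h^L$ is $\ccal^2$, on each unit ball $B(z,1)$ of $\Omega$, the bundle $L^k\boxtimes L^l$ has a holomorphic frame with norm between $c$ and $C$. So, by \cite[Lemma 4.4]{HW}, every smooth section $u$ satisfies
\begin{equation}\label{eq_loc}
|u(z)|\leq C\|u\|_{L^2(B(z,1),\Omega)}+C\sup_{B(z,1)}|\dbar u|_\Omega.
\end{equation}
The same holds for $L^j$ on $(X,j\omega_0)$. Similarly, for $f\in H^0(X,L^m)$, the value $|f(x)|$ is at most $C$ times the mean of $|f|$ over $B(x,m^{-1/2})$. Therefore, for $\gamma>0$, the maximal function
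\[
M_\gamma f(x):=\sup_{y\in X}|f(y)|e^{-\gamma\sqrt m\,d(x,y)}
\]
is at most $C_\gamma m^n\int_X|f(y)|e^{-\gamma\sqrt m\,d(x,y)}dv_X(y)$. Schur's test then gives
\begin{equation}\label{eq_max}
\|M_\gamma f\|_p\leq C_\gamma\|f\|_p,\qquad1\leq p\leq\infty.
\end{equation}

We put $\sigma(x,y):=\min\{1,\sqrt k\,d(x,y)\}$. The proof of the next lemma uses the twisting of the minimal solution from \cite{BC}, cf. also \cite{Delin}.

\begin{lem}\label{lem_dbar}
There is $\gamma_0>0$ with the following property. For every smooth $\dbar$-closed $(0,1)$-form $\alpha$ with values in $L^k\boxtimes L^l$, such that $\sigma^{-2}|\alpha|_\Omega$ is bounded, the equation $\dbar u=\alpha$ has a smooth solution, linear in $\alpha$, which vanishes on $\Delta$ together with its first derivatives, and satisfies
\begin{equation}\label{eq_dbar}
|u(z)|\leq C\sup_{z'}\ \sigma(z')^{-2}|\alpha(z')|_\Omega\,e^{-\gamma_0d_\Omega(z,z')}.
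\end{equation}
\end{lem}

\begin{proof}
Using homogeneous coordinates of a fixed projective embedding, put $D(x,y):=|x\wedge y|^2/(|x|^2|y|^2)$. This function is smooth and comparable to $d(x,y)^2$, and $\log D$ is quasi-plurisubharmonic. For $z=(x_0,y_0)$ and $N,\beta>0$, define
\[
\psi:=(n+1)\log\frac{kD}{N+kD},\qquad
\psi'(x,y):=-\beta\sqrt{1+kD(x,x_0)+lD(y,y_0)}.
\]
We have $\imun\partial\dbar\log(N+kD)\leq k\imun\partial\dbar D/(N+kD)\leq\frac CN\Omega$, and so $\imun\partial\dbar\psi\geq-C(\frac1k+\frac1N)\Omega$. Also, $|d\psi'|_\Omega+|\partial\dbar\psi'|_\Omega\leq C\beta$ and ${\rm Ric}(\Omega)\geq-\frac Ck\Omega$. We fix $N$ large and $\beta$ small. Then the H\"ormander-Demailly estimate holds, with a uniform constant, for both weights $e^{-\psi}$ and $e^{-\psi-\psi'}$.

The weight $e^{-\psi}\geq1$ is comparable to $\sigma^{-2n-2}$, and $\Delta$ has real codimension $2n$. So $\alpha\in L^2(e^{-\psi})$. Let $u$ be the minimal solution in $L^2(e^{-\psi})$. It is smooth and linear in $\alpha$, and the integrability of $|u|^2\sigma^{-2n-2}$ forces the stated vanishing.

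The section $ue^{\psi'}$ is orthogonal to the holomorphic sections in $L^2(e^{-\psi-\psi'})$. It is thus the minimal solution of its own $\dbar$-equation, and
\[
\int|u|^2e^{\psi'-\psi}\Omega^{2n}\leq C\int|\alpha+u\dbar\psi'|_\Omega^2\,e^{\psi'-\psi}\Omega^{2n}.
\]
For small $\beta$, the term $u\dbar\psi'$ is absorbed by the left-hand side. Choose $\gamma_0$ so that $\psi'\leq-4\gamma_0d_\Omega(z,\cdot)$. The remaining integral is at most the square of the supremum in (\ref{eq_dbar}), multiplied by $C\int\sigma^{2-2n}e^{-2\gamma_0d_\Omega(z,\cdot)}\Omega^{2n}$. This factor is bounded, because $\sigma^{2-2n}$ has bounded integrals over unit balls, and volumes of balls grow at most polynomially, uniformly in $k,l$. As $\psi'\geq-C$ on $B(z,1)$, we conclude by (\ref{eq_loc}).
\end{proof}

\section{Multiplication and $L^p$-norms}\label{sect_lp}

Here we prove Theorems \ref{thm_sup} and \ref{thm_lp}. Both rest on one extension theorem, which we state in Section \ref{sect_sup} and prove in Section \ref{sect_ext}.

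\subsection{Isometry of sup-norms, a proof of Theorem \ref{thm_sup}}\label{sect_sup}

For $f\in H^0(X,L^m)$, let $F^0$ be its extension which is constant along the fibers, i.e. $F^0_a(Z)=f(a)$. Through $\Phi$, we view $\chi F^0$ as a smooth section over $X\times X$. Put $\varepsilon_k:=k^{-1/2}$ in the $\ccal^2$ case and $\varepsilon_k:=k^{-1}$ in the smooth case.

\begin{thm}\label{thm_ext}
There is $\gamma>0$, independent of $k,l$, and there are linear maps $E_{k,l}:H^0(X,L^m)\to H^0(X\times X,L^k\boxtimes L^l)$, such that $u:=\chi F^0-E_{k,l}f$ vanishes on $\Delta$ together with its first derivatives, and
\begin{align}
|u(x,y)|&\leq C\varepsilon_k\,M_\gamma f(y)\,e^{-\gamma\sqrt k\,d(x,y)},\label{eq_u1}\\
|u(\Phi(a,Z))|&\leq C\varepsilon_k\,M_\gamma f(a)\,e^{-\gamma\sqrt\mu|Z|}.\label{eq_u2}
\end{align}
\end{thm}

Integrating (\ref{eq_u1}) first in $x$, and using (\ref{eq_max}), we get
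\begin{equation}\label{eq_u3}
\|u\|_p\leq C\varepsilon_k\,\mu^{-n/p}\|f\|_p,\qquad1\leq p\leq\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_sup}]
Restriction to the diagonal does not increase the sup-norm. So it suffices to find a linear right inverse of (\ref{eq_mult}) of norm at most $1$.

Let first $q=2$, $\|f\|_\infty=1$ and $F:=E_{k,l}f$. On the ball $\mu|Z|^2\leq1$, the function $u_a=f(a)-F_a$ is holomorphic and vanishes to second order at $0$. By (\ref{eq_W}) and (\ref{eq_u3}), it is bounded there by $C\varepsilon_k$. The Schwarz lemma gives $|u_a(Z)|\leq C\varepsilon_k\mu|Z|^2$. Once $C\varepsilon_k\leq1$, we obtain
\[
|F(\Phi(a,Z))|\leq(1+\mu|Z|^2)e^{-\mu|Z|^2}\leq1\qquad\text{for }\mu|Z|^2\leq1.
\]
At all other points of $X\times X$, we have $|F|\leq|\chi F^0|+|u|\leq e^{-1}+C\varepsilon_k\leq1$. Hence $E_{k,l}$ is an isometry for $k,l\geq k_0$.

For $q>2$, define inductively $E_{k_1,\ldots,k_q}:=(E_{k_1,\ldots,k_{q-1}}\otimes{\rm Id})\circ E_{k_1+\cdots+k_{q-1},k_q}$. Freezing the last variable, we see that this right inverse has norm at most $1$, with the same $k_0$.
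\end{proof}

\subsection{The extension operator, a proof of Theorem \ref{thm_ext}}\label{sect_ext}

We will apply Lemma \ref{lem_dbar} to $\alpha:=\dbar(\chi F^0)$. Let us first show that
\begin{equation}\label{eq_alpha}
|\alpha(\Phi(a,Z))|_\Omega\leq C\varepsilon_k\,\sigma^2\,e^{-\mu|Z|^2/2}M_1f(a).
\end{equation}
The term $F^0\dbar\chi$ satisfies this bound, since it is supported in $\{|Z|\geq r\}$. To estimate $\dbar F^0$ along the fiber over $a_0$, we use coordinates centered at $a_0$. By (\ref{eq_change}) and $ks=lt$,
\[
F^0=f(a)\exp\big(kG(a,sZ)+lG(a,-tZ)\big).
\]
The function $b=tx+sy$ is holomorphic, and $|db|^2_\Omega\leq C(t^2/k+s^2/l)=C/m$. So along the fiber $a=0$, (\ref{eq_db}) yields
\[
|da|_\Omega\leq Cm^{-1/2},\qquad|\dbar a|_\Omega\leq Cm^{-1/2}t|Z|^2\leq Cm^{-3/2}\mu|Z|^2.
\]
Along this fiber, the exponent in $F^0$ vanishes, and its differential is $O(\mu|Z|^2)\,da$. In the smooth case, it is $O(\mu|Z|^3)\,da$ by (\ref{eq_G}). Cauchy's inequality on a ball of radius $1/m$ gives $|df(0)|\leq CmM_1f(a_0)$. In the smooth case, $m\varphi_{a_0}$ is bounded on the ball of radius $m^{-1/2}$, so $|df(0)|\leq C\sqrt mM_1f(a_0)$. Altogether,
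\[
|\dbar F^0|_\Omega\leq C\mu|Z|^2e^{-\mu|Z|^2}M_1f(a_0)\cdot
\begin{cases}
m^{-1/2}&\text{in the $\ccal^2$ case},\\
m^{-1}+m^{-1/2}|Z|&\text{in the smooth case}.
\end{cases}
\]
As $\sigma$ is comparable to $\min\{1,\sqrt\mu|Z|\}$, this proves (\ref{eq_alpha}).

Let $u$ be given by Lemma \ref{lem_dbar}, and put $E_{k,l}f:=\chi F^0-u$. The $\Omega$-distance from $\Phi(a',Z')$ to $(a',a')$ is at most $C\sqrt\mu|Z'|$. Hence (\ref{eq_dbar}) and (\ref{eq_alpha}) give
\[
|u(z)|\leq C\varepsilon_k\sup_{a'\in X}M_1f(a')\,e^{-\gamma_0d_\Omega(z,(a',a'))}.
\]
For $z=(x,y)$, we have $\sqrt k\,d(x,y)+\sqrt m\,d(y,a')\leq3d_\Omega(z,(a',a'))$. This proves (\ref{eq_u1}) for $\gamma\leq\min\{1,\gamma_0/3\}$. If $z=\Phi(a,Z)$, then $\sqrt m\,d(a,y)\leq C\sqrt m\,t|Z|\leq C\sqrt k\,d(x,y)$. So $\sqrt\mu|Z|+\sqrt m\,d(a,a')\leq Cd_\Omega(z,(a',a'))$, and (\ref{eq_u2}) follows for small $\gamma$. \qed

\subsection{Scalar curvature as the error term, a proof of Theorem \ref{thm_lp}}

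We now integrate along the fibers of $\Phi$. For $p=1$, we need to know that the region where $f$ is unusually small is negligible.

\begin{lem}\label{lem_small}
In the smooth case, for all $\gamma,\eta>0$, there is $\tau>0$ such that for large $m$ and all $f\in H^0(X,L^m)$,
\[
\int_{\{|f|<\tau M_\gamma f\}}M_\gamma f\,dv_X\leq\eta\|f\|_1.
\]
\end{lem}

\begin{proof}
Let $f\neq0$. Cover $X$ by balls $B(x_j,m^{-1/2})$ with bounded overlap. On each of them, $M_\gamma f$ and $M_{\gamma/2}f$ vary by a bounded factor. By (\ref{eq_max}), the balls with $M_{\gamma/2}f(x_j)>NM_\gamma f(x_j)$ contribute at most $C\|f\|_1/N$. Fix $N$ with $C/N\leq\eta/2$.

For any other ball, the supremum defining $M_\gamma f(x_j)$ is attained at a point $y$ with $e^{\gamma\sqrt m\,d(x_j,y)/2}\leq N$. So the functions $f_{x_j}(z/\sqrt m)/M_\gamma f(x_j)$ are locally uniformly bounded, and each of their limits, as $m\to\infty$, is a non-zero entire function. The zero set of such a function has measure zero. By Montel's theorem, the proportion of the ball on which $|f|<\tau M_\gamma f$ therefore tends to $0$ uniformly, as $\tau\to0$ and $m\to\infty$. We conclude by (\ref{eq_max}).
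\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lp}]
Put $w_a:=e^{-pW_a}J_a$ and $\beta:=p\pi\mu/2$, so that $\int e^{-\beta|Z|^2}dZ=(2/p\mu)^n$. Every holomorphic extension $F$ of $f$ satisfies $F_a(0)=f(a)$ and
\begin{equation}\label{eq_fub}
\|F\|_p^p\geq\int_X\int_{|Z|\leq\mu^{-1/4}}|F_a|^pw_a\,dZ\,dv_X(a).
\end{equation}

\textit{The $\ccal^2$ case.} By (\ref{eq_W}), $w_a$ lies between the radial weights $(1\mp\delta)e^{-(\beta\pm p\delta\mu)|Z|^2}$. The sub-mean value inequality in (\ref{eq_fub}) bounds the ratio (\ref{eq_lp1}) from below by $1-C_n\delta-o(1)$, where $C_n$ depends only on $n$. The inequality $\|E_{k,l}f\|_p\leq\|\chi F^0\|_p+\|u\|_p$ and (\ref{eq_u3}) bound it from above by $1+C_n\delta+o(1)$. As $\delta$ is arbitrary, (\ref{eq_lp1}) follows.

\textit{The smooth case, lower bound.} From now on, integrals in $Z$ are over $|Z|\leq\mu^{-1/4}$. By Lemma \ref{lem_WJ}, we have $w_a^-|e^{Q_a}|\leq w_a\leq w_a^+|e^{Q_a}|$, where
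\[
w_a^\pm:=\exp\Big(-\beta|Z|^2-p\mu(s^3+t^3)R_a+(s^2+t^2)\rho_a\pm C(\mu|Z|^5+|Z|^3)\Big).
\]
For the probability measure proportional to $e^{-\beta|Z|^2}$ on $T_aX$, the mean of a polynomial $P$ of bidegree $(j,j)$ is $\square^jP/(j!\beta^j)$. So the means of $\rho_a$, $p\mu R_a$ and $Q_a$ are $-\frac{S(a)}{4\beta}$, $-\frac{S(a)}{8\beta}$ and $0$. We also have $2(s^2+t^2)-(s^3+t^3)=1-st=\mu\theta$. Expanding the exponentials, we find that both $\int w_a^-dZ$ and $\int w_adZ$ are equal to
\begin{equation}\label{eq_lapl}
\Big(\frac2{p\mu}\Big)^n\Big(1-\frac{S(a)}{4\pi p}\theta+O(k^{-3/2})\Big).
\end{equation}
The weight $w_a^-$ is invariant under multiplication of $Z$ by unit complex numbers, and $|F_a|^p|e^{Q_a}|$ is plurisubharmonic. Hence $\int|F_a|^pw_adZ\geq|f(a)|^p\int w_a^-dZ$. With (\ref{eq_fub}) and (\ref{eq_lapl}), this gives the lower bound in (\ref{eq_lp2}).

\textit{The smooth case, upper bound.} Take $\|f\|_p=1$ and $F:=E_{k,l}f$. By (\ref{eq_W}) and (\ref{eq_u1}), the two sides of (\ref{eq_fub}) differ by $O(\exp(-ck^{1/4}))$. For $\xi\neq0$, we have the elementary inequality
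\begin{equation}\label{eq_elem}
|\xi-\zeta|^p\leq|\xi|^p-p|\xi|^{p-2}\Re(\overline\xi\zeta)+C\,T(|\xi|,|\zeta|).
\end{equation}
Here $T(x,y)$ equals $x^{p-2}y^2+y^p$ for $p\geq2$, $y^p$ for $1<p<2$, and $\min\{y,y^2/x\}$ for $p=1$. We apply it to $F_a=f(a)-u_a$, and integrate against $w_a\,dZ\,dv_X(a)$. By (\ref{eq_lapl}), the first term gives the right-hand side of (\ref{eq_lp2}). It remains to see that the other two contribute $o(k^{-1}\mu^{-n})$.

Since $u_a$ is holomorphic and $u_a(0)=0$, we have $\int u_ae^{-\beta|Z|^2}dZ=0$. On our domain, $|w_a-e^{-\beta|Z|^2}|\leq C(\mu|Z|^4+|Z|^2)e^{-W_a}$. So (\ref{eq_u2}) gives $|\int u_aw_adZ|\leq Ck^{-2}\mu^{-n}M_\gamma f(a)$. By (\ref{eq_max}), the second term contributes $O(k^{-2}\mu^{-n})$.

By homogeneity, the third term contributes at most $C\iint T(|F^0|,|u|)\,dZ\,dv_X(a)$. For $p>1$, this is $O(k^{-\min\{p,2\}}\mu^{-n})$ by (\ref{eq_u2}) and (\ref{eq_max}). For $p=1$, fix $N,\eta>0$, take $\tau$ from Lemma \ref{lem_small}, and use (\ref{eq_u2}) on three regions. The region $\sqrt\mu|Z|>N$ contributes at most $Ce^{-\gamma N/2}k^{-1}\mu^{-n}$. The region $|f(a)|<\tau M_\gamma f(a)$ contributes at most $C\eta k^{-1}\mu^{-n}$. On the rest, we use $T\leq|u|^2/|F^0|$ and get at most $C_N\tau^{-1}k^{-2}\mu^{-n}$. As $N$ and $\eta$ are arbitrary, the proof is complete.
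\end{proof}

\subsection{Two examples on the projective line}

We now justify the hypotheses of Theorem \ref{thm_sup}. The obstruction is the absence of holomorphic support functions, discovered by Kohn-Nirenberg \cite{KN}.

\begin{prop}\label{prop_ex}
On $\mathscr O(1)$ over $\mathbb P^1$, there are a smooth metric which is positive outside one point, and a $\ccal^{1,1}$-metric whose curvature dominates a K\"ahler form, such that for each of them
\[
\limsup_{k\to\infty}\ \max\frac{[\ban^\infty_k\otimes_\epsilon\ban^\infty_k]}{\ban^\infty_{2k}}>1.
\]
\end{prop}

\begin{proof}
We use a function $\psi(z)=|z|^jg(\arg z)$, where $g$ is smooth, $\frac{2\pi}N$-periodic with $N\nmid j$, negative somewhere, and $g''+j^2g>0$. For the smooth example, take $j=6$, $N=4$ and $g(x)=1+\frac32\cos4x$. For the $\ccal^{1,1}$ example, take $j=2$, $N=3$, and extend $\cos2x$ periodically from $[-\frac\pi3,\frac\pi3]$. The resulting function $g_0$ has $g_0(\frac\pi3)=-\frac12$, and $g_0''+4g_0$ is a positive combination of Dirac masses. We obtain $g$ by mollifying $g_0$ and adding a small positive constant.

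Choose a $(1,1)$-form of mass $1$ on $\mathbb P^1$, smooth and positive outside $0$, and equal to $\frac\imun\pi\partial\dbar\psi$ near $0$. It is the first Chern form of a metric of the required type, for which some holomorphic frame near $0$ has norm $e^{-\psi}$.

Put $b_k:=\max|f(0)|/\|f\|_\infty\leq1$, over non-zero sections of degree $k$. We claim that $\limsup b_k<1$. Otherwise, rescaling by $k^{-1/j}$ and passing to a limit, we find an entire function $f$ with $f(0)=1$ and $\log|f|\leq\psi$. Average $\log|f|$ over the rotations by multiples of $\frac{2\pi}N$. Near $0$, we get a harmonic function $v\leq\psi$, whose expansion has only terms of positive degrees divisible by $N$. A leading term of degree less than $j$ would contradict $v\leq\psi$. As $N\nmid j$, we get $v=o(|z|^j)$. Hence $g\geq0$, which is false.

Every section $F$ of $\mathscr O(k)\boxtimes\mathscr O(k)$ satisfies $|F(0,0)|\leq b_k^2\|F\|_\infty$. Choose $C>1$ with $C\limsup b_k<1$. If the proposition were false, we would have $Cb_{2k}\leq(Cb_k)^2$ for all large $k$, and iteration would give $\liminf b_k^{1/k}<1$. But $b_k^{1/k}\to1$ for every continuous plurisubharmonic metric on an ample line bundle, by \cite[Corollaries 2.11, 2.12]{Fin} applied to a point.
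\end{proof}

\section{The projective tensor product of $L^1$-norms}\label{sect_proj}

The three parts of this section prove the three assertions of Theorem \ref{thm_proj}. Throughout, $h^L$ is smooth and positive, and $N_\pi:=[\ban^1_k\otimes_\pi\ban^1_l]$.

We need to turn local sections into global ones. Let $B_j$ be the Bergman projector of $L^j$. For a holomorphic function $g$ on $\{|Z|<r_0\}\subset T_aX$, we view $\chi g$ as a section of $L^j$ through $\phi_a$ and $e_a$, and put $T_{a,j}g:=B_j(\chi g)$. For large $j$, the H\"ormander-Demailly estimate and (\ref{eq_loc}) give
\begin{equation}\label{eq_T}
\|T_{a,j}g-\chi g\|_\infty\leq Cj^{n/2}\sup_{r\leq|Z|\leq2r}|g|e^{-j\varphi_a}.
\end{equation}
In particular, the peak section $T_{a,j}1$ has $L^1$-norm $(2/j)^n(1+O(1/j))$.

\subsection{Decomposition by dilations, a proof of (\ref{eq_proj1})}

The triangle inequality gives $N_\pi\geq[\ban^1_{k,l}]$, so $K_{k,l}\geq1-C/k$ by (\ref{eq_lp2}). By (\ref{eq_T}), the section $T_{a,k}1\cdot T_{a,l}1$ has $L^1$-norm $(2/m)^n(1+O(1/k))$, so on it $K_{k,l}\leq1+C/k$. This proves the first half of (\ref{eq_proj1}).

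For the second half, put $\tau:=\sqrt t$, $\lambda:=1-\tau>\frac14$ and $\nu:=m\tau=\sqrt{km}$. Given $f\in H^0(X,L^m)$, define
\[
g_a:=T_{a,k}1,\qquad h_a:=T_{a,l}\big(f_a(\lambda\,\cdot)\big),\qquad
\Pi f:=\nu^n\int_Xg_ah_a\,dv_X(a).
\]
The product $g_ah_a$ does not depend on the identification of $L_a$ with $\comp$, and $\Pi$ is an endomorphism of $H^0(X,L^m)$. We will show that, if $r$ is small enough,
\begin{equation}\label{eq_dil}
\int_X\|h_a\|_1dv_X(a)\leq\frac{1+C/k}{(\lambda\nu)^n}\|f\|_1,\qquad\|\Pi f-f\|_1\leq\frac Ck\|f\|_1.
\end{equation}
The first estimate gives $N_\pi(\Pi f)\leq(1+C/k)(2/k\lambda)^n\|f\|_1$. By the second, $\Pi$ has an inverse of $L^1$-operator norm at most $1+C/k$. Since $k\lambda=\mu/(1+\tau)$, this yields (\ref{eq_proj1}).

\textit{The first estimate.} As $s-\lambda^2=2\lambda\tau$, (\ref{eq_boch}) gives
\[
l\varphi_a(Z)-m\varphi_a(\lambda Z)=\pi\lambda\nu|Z|^2+O(\nu|Z|^4).
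\]
So the section $\tilde h_a:=\chi f_a(\lambda\,\cdot)$ of $L^l$ satisfies
\[
|\tilde h_a(\phi_a(Z))|\leq|f(\phi_a(\lambda Z))|\exp\big(-\pi\lambda\nu|Z|^2(1-C|Z|^2)\big).
\]
We have $\nu\geq\sqrt m$ and $\|f\|_\infty\leq Cm^n\|f\|_1$. Hence $\|h_a-\tilde h_a\|_\infty\leq Ce^{-c\nu}\|f\|_1$ by (\ref{eq_T}). In the integral of $|\tilde h_a|$, we substitute $y=\phi_a(\lambda Z)$. The metric in the chart $\phi_a$ is Euclidean up to $O(|Z|^2)$, so, with $d=d(a,y)$,
\[
\|\tilde h_a\|_1\leq\lambda^{-2n}\int_{d\leq3r}|f(y)|\,e^{-\pi\nu d^2(1-Cd^2)/\lambda}(1+Cd^2)\,dv_X(y).
\]
The integral of this kernel in $a$ is $(\lambda/\nu)^n(1+O(1/\nu))$. As $\nu\geq k$, the first estimate follows.

\textit{The second estimate.} By the above, replacing $g_a$, $h_a$ by $\tilde g_a:=\chi\cdot1$, $\tilde h_a$ changes $\Pi f$ by $O(e^{-ck})\|f\|_1$ in $L^1$. We evaluate the new integral at a point $x$, in coordinates centered at $x$. Only $|a|\leq3r$ contribute. Put $Z:=\phi_a^{-1}(0)$. By (\ref{eq_change}), (\ref{eq_G}) and Cauchy's inequalities in $Z$, we have $Z=-a+O(|a|^3)$ and
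\[
\phi_a(\lambda Z)=\tau\big(a+O(|a|^3)\big),\qquad
\log e_a(Z)-\log e_a(\lambda Z)=\tau\big(-\pi|a|^2+O(|a|^4)\big).
\]
Consequently,
\[
(\tilde g_a\tilde h_a)(0)\,dv_X(a)=f\big(\tau a+O(\tau|a|^3)\big)\,e^{-\pi\nu|a|^2+O(\nu|a|^4)}\big(1+O(|a|^2)\big)\,da.
\]
By the definition of $M_1f$ and Cauchy's inequality, $|f(z)|+m^{-1/2}|df(z)|\leq CM_1f(x)e^{2m|z|^2}$ in our coordinates. Note that $2m\tau^2\leq\sqrt2\,\nu$ and $\sqrt m\,\tau\leq\sqrt\nu$. So the density above differs from $f(\tau a)e^{-\pi\nu|a|^2}$ by at most
\[
CM_1f(x)\,e^{-\nu|a|^2}\big(|a|^2+\sqrt\nu|a|^3+\nu|a|^4\big).
\]
By the mean value property, $\nu^n\int_{|a|\leq3r}f(\tau a)e^{-\pi\nu|a|^2}da=f(0)(1+O(e^{-c\nu}))$. The total error at $x$ is thus at most $CM_1f(x)/\nu$, and (\ref{eq_max}) finishes the proof of (\ref{eq_dil}). \qed

\subsection{Reduction to the Fock space}

We now let $k\to\infty$ with $k/m\to t_0\in]0,\frac12]$, and prove that $\max K_{k,l}\to\kappa:=\kappa_n(t_0)$. We use freely that polynomials are dense in $\fock_\alpha$.

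In degree $j$, put $\|\cdot\|':=(j/2)^n\|\cdot\|_1$, and put $N':=(kl/4)^nN_\pi$. Then $K_{k,l}=N'/\|\cdot\|'$, and $N'\leq C\|\cdot\|'$ by (\ref{eq_proj1}). Take any points $a=a_m$, with unitary identifications $T_aX\simeq\comp^n$. By the \textit{rescaling} of a section $f$ we mean $f_a(\cdot/\sqrt m)$. For a polynomial $P$, let $P^{(j)}:=T_{a,j}(P(\sqrt m\,\cdot))$. If $j/m\to\alpha>0$, then $\|P^{(j)}\|'\to\|P\|_{(\alpha)}$ by (\ref{eq_T}).

\begin{lem}\label{lem_transpl}
For every polynomial $P$, we have $N'(P^{(m)})\to\|P\|_{\odot,t_0}$.
\end{lem}

\begin{proof}
If $P=\sum g_ih_i$, then $P^{(m)}-\sum g_i^{(k)}h_i^{(l)}$ is exponentially small by (\ref{eq_T}). This gives the upper bound.

By the Hahn-Banach theorem, there is a linear form $\Lambda$ on polynomials with $\Lambda(P)=\|P\|_{\odot,t_0}$ and $|\Lambda(gh)|\leq\|g\|_{(t_0)}\|h\|_{(1-t_0)}$. The scalar action of the unit circle on $\comp^n$ preserves products and norms. Averaging $\Lambda$ over this action against a Fej\'er kernel, we get a form $\Lambda'$ which satisfies the same inequality and depends only on a finite jet at $0$, with $\Lambda'(P)$ as close to $\Lambda(P)$ as we wish. By density, the inequality extends to $\fock_{t_0}\times\fock_{1-t_0}$.

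Let $\Lambda_m(f)$ be the value of $\Lambda'$ on the rescaling of $f$. For sections $g,h$ of degrees $k,l$ with $\|g\|'=\|h\|'=1$, the rescalings form normal families. By Fatou's lemma, their limits lie in the unit balls of $\fock_{t_0}$ and $\fock_{1-t_0}$. So $|\Lambda_m(gh)|\leq1+o(1)$ uniformly, that is, $|\Lambda_m|\leq(1+o(1))N'$. As $\Lambda_m(P^{(m)})\to\Lambda'(P)$, the lower bound follows.
\end{proof}

Lemma \ref{lem_transpl} gives $\liminf\max K_{k,l}\geq\kappa$. In particular, $\kappa\leq(1+\sqrt{t_0})^n$ by (\ref{eq_proj1}).

For the opposite bound, fix $A>0$, and consider first the sections satisfying $|f|\leq Ae^{-c\sqrt m\,d(a,\cdot)}$ for some $a\in X$. Uniformly over them, we have
\begin{equation}\label{eq_conc}
N'(f)\leq\kappa\|f\|'+o(1).
\end{equation}
Indeed, from any sequence of such sections we can extract a subsequence whose rescalings converge to an element of $\fock_1$. Let $P$ be a polynomial within $\eta$ of this limit. By dominated convergence, $\limsup\|f-P^{(m)}\|'\leq\eta$. Then Lemma \ref{lem_transpl} and $N'\leq C\|\cdot\|'$ give (\ref{eq_conc}) up to $C\eta$, and $\eta$ is arbitrary.

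Now let $f$ be arbitrary, and fix $R>1$. Take a partition of unity $(\chi_i)$, subordinate to balls $B(a_i,R/\sqrt m)$, such that $\sum_i|\chi_i(x)-\chi_i(y)|\leq C\sqrt m\,d(x,y)/R$. Put $f^i:=B_m(\chi_if)$. Then $f=\sum f^i$, and
\[
(f^i-\chi_if)(x)=\int_XB_m(x,y)\big(\chi_i(y)-\chi_i(x)\big)f(y)\,dv_X(y).
\]
By Ma-Marinescu \cite[Theorem 1]{MM}, $|B_m(x,y)|\leq Cm^ne^{-c\sqrt m\,d(x,y)}$. Hence
\[
\sum_i\|f^i\|'\leq\Big(1+\frac CR\Big)\|f\|',\qquad|f^i|\leq C_R\|\chi_if\|'\,e^{-c\sqrt m\,d(a_i,\cdot)}.
\]
We apply (\ref{eq_conc}) to $f^i/\|\chi_if\|'$ and sum over $i$. This gives $N'(f)\leq(\kappa(1+C/R)+o(1))\|f\|'$. Letting $R\to\infty$, we obtain $\limsup\max K_{k,l}\leq\kappa$. \qed

\subsection{Lower bounds for the Fock constant, a proof of (\ref{eq_proj2})}

The upper bound in (\ref{eq_proj2}) has just been established, so only the two lower bounds remain. Here $t\in]0,\frac12]$ is a real parameter and $s=1-t$. By the mean value property,
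\begin{equation}\label{eq_mean}
|g(0)|\leq\|g\|_{(\alpha)},\qquad\text{with equality only for constant }g.
\end{equation}

\begin{prop}
We have $\|z_1\|_{\odot,t}>\|z_1\|_{(1)}$. In particular, $\kappa_n(t)>1$.
\end{prop}

\begin{proof}
The change of variables $(x,y)=(a+sZ,a-tZ)$ and (\ref{eq_mean}) give
\[
\|g\|_{(t)}\|h\|_{(s)}=2^{-n}\int\|g(a+s\,\cdot)h(a-t\,\cdot)\|_{(ts)}\,e^{-\pi|a|^2/2}da\geq\|gh\|_{(1)}.
\]
Equality forces $g(a+sZ)h(a-tZ)=g(a)h(a)$ for all $a,Z$. For non-zero $g,h$, it thus forces $gh$ to have no zeros. Consider the linear form
\[
\Lambda(f):=2^{-n}\int f\,\frac{|z_1|}{z_1}\,e^{-\pi|z|^2/2}dz=\|z_1\|_{(1)}\frac{\partial f}{\partial z_1}(0).
\]
It satisfies $|\Lambda(f)|\leq\|f\|_{(1)}$, with equality only for multiples of $z_1$, which have zeros. So $|\Lambda(gh)|<1$ on the product of the unit balls of $\fock_t$ and $\fock_s$. By Montel's theorem and Fatou's lemma, the supremum is attained, hence it is less than $1$. As $\Lambda(z_1)=\|z_1\|_{(1)}$, the result follows.
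\end{proof}

For the asymptotics as $t\to0$, we need two lemmas. The first one refines (\ref{eq_mean}).

\begin{lem}\label{lem_peak}
For every $b\in]0,\frac\pi2[$, there is $c_b>0$ such that for all $t$ and all $g$ with $\|g\|_{(t)}=1$, there is $z^0\in\comp^n$ with
\[
|g(z)|e^{-\pi t|z|^2/2}\leq\exp\big(-\min\{bt|z-z^0|^2,c_b\}\big).
\]
\end{lem}

\begin{proof}
By scaling, we may replace $t$ by $1$. The isometries $g\mapsto g(z+z^0)\exp(-\pi z\cdot\overline{z^0}-\frac\pi2|z^0|^2)$ translate the function $|g|e^{-\pi|z|^2/2}$. So this function is bounded by $\|g\|_{(1)}$, and by density of polynomials it vanishes at infinity. We may assume that it is maximal at $0$, so that $dg(0)=0$, and we take $z^0=0$.

Suppose that functions $g_j$ of this kind violate the inequality, with $c_b=1/j$, at points $z^j$. Then $|g_j(0)|\to1$. By (\ref{eq_mean}), a subsequence converges locally uniformly to a constant of modulus $1$. As the norms converge too, it converges in $\fock_1$. So $|g_j|e^{-\pi|z|^2/2}\to e^{-\pi|z|^2/2}$ uniformly, whence $z^j\to0$. But $|g_j(z)|\leq1+o(1)|z|^2$ on the unit ball, which is a contradiction since $b<\frac\pi2$.
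\end{proof}

Let $\vartheta$ be a multiple of the Weierstrass sigma function of the lattice $\mathbb Z+\imun\mathbb Z$. The function $H:=|\vartheta|e^{-\pi|z|^2/2}$ on $\comp$ is Lipschitz, periodic, invariant under the quarter turn, and comparable to the distance to the lattice. We denote by $\langle\cdot\rangle$ the mean over a period, and normalize $\vartheta$ by $\langle H\rangle=1$.

\begin{lem}\label{lem_corr}
For every $\rho\in]0,1[$, there are $b\in]0,\frac\pi2[$ and $C$ such that for small $t$ and all $z^0\in\comp$, there is a compactly supported $\ccal^1$-function $\eta$ on $\comp$, vanishing on the lattice, with
\[
\Big|1+\frac2H\frac{\partial\eta}{\partial\overline z}\Big|\leq\exp\Big(-\rho\sqrt t+\min\{bt|z-z^0|^2,C\sqrt t\}+Ct^{3/4}\Big).
\]
\end{lem}

\begin{proof}
We use a two-scale expansion, as in periodic homogenization. Outside the lattice, $\dive\nabla\log H=-2\pi$. Integration by parts gives $\langle|\nabla H|^2/H\rangle=2\pi$, a periodic version of an identity of Carlen \cite{Carlen}. Cut off $H$ radially near the lattice points and renormalize. We get a smooth periodic function $H_0$, invariant under the quarter turn and vanishing near the lattice, with $\langle H_0\rangle=1$. As the cut-off shrinks, $\nabla H_0$ stays bounded, and $1/H$ is locally integrable. So $\beta:=\langle|\nabla H_0|^2/H\rangle$ tends to $2\pi$, and we can arrange that $\beta\rho^2<2\pi$.

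Let $U$ be a periodic solution of $\dive\nabla U=2(H_0-1)$. By symmetry, its Hessian at $0$ is $-{\rm Id}$. For $V\in\real^2$, define the periodic vector field
\[
\xi_V:=(2H_0-1)V-\nabla(V\cdot\nabla U).
\]
It is divergence-free, vanishes on the lattice, and has mean $V$. Its curl is $q_V:=2(V_2\partial_1H_0-V_1\partial_2H_0)$. By symmetry again, $\langle q_V^2/H\rangle=2\beta|V|^2$.

Now let $V=V(Y)$ be a compactly supported smooth vector field on $\real^2$, and put
\[
P(Y,z):=\sum_{i=1}^2\big(\xi_{\partial_iV(Y)}(z)\big)_i+\frac{q_{V(Y)}(z)^2}{2H(z)},\qquad
P_0(Y):=\langle P(Y,\cdot)\rangle=\dive V+\beta|V|^2.
\]
The function $P_0(Y)H-P(Y,\cdot)$ is periodic and Lipschitz, with mean zero. We solve the periodic Poisson equation, take the gradient, and subtract its value at $0$. This gives a curl-free periodic $\ccal^1$-field $\zeta(Y,\cdot)$, vanishing on the lattice, with $\dive_z\zeta=P_0H-P$. It is a combination of finitely many fixed fields with coefficients $\partial_iV_j(Y)$ and $V_i(Y)V_j(Y)$. With $\varepsilon:=t^{1/4}$ and $Y=\varepsilon(z-z^0)$, define
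\[
\Xi(z):=\varepsilon\,\xi_{V(Y)}(z)+\varepsilon^2\zeta(Y,z),\qquad\eta:=\Xi_1-\imun\,\Xi_2.
\]
The quantities $\xi_V$, $q_V$, $\zeta$ and their derivatives in $Y$ are $O(H)$. So, uniformly in $z$ and $z^0$,
\[
\frac{\dive\Xi}H=\varepsilon^2\Big(P_0-\frac{q_V^2}{2H^2}\Big)+O(\varepsilon^3),\qquad
\frac{\curl\Xi}H=\varepsilon\frac{q_V}H+O(\varepsilon^2).
\]
As $2\partial\eta/\partial\overline z=\dive\Xi-\imun\curl\Xi$, the modulus in the lemma equals $1+\varepsilon^2P_0(Y)+O(\varepsilon^3)$.

Finally, take $V(Y):=-\frac\rho2\chi_0(Y/R)\,Y$, where $0\leq\chi_0\leq1$ is a cut-off function equal to $1$ on the unit ball. Then $\dive V$ equals $-\rho$ for $|Y|\leq R$, and it is bounded independently of $R$. So for an absolute constant $C_0$, we have $P_0\leq-\rho+b|Y|^2$ with $b:=\beta\rho^2/4+C_0/R^2$. For large $R$, we have $b<\frac\pi2$. Since $P_0$ is bounded and $\varepsilon^2|Y|^2=t|z-z^0|^2$, the lemma follows.
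\end{proof}

\begin{proof}[End of the proof of (\ref{eq_proj2})]
Put $\Theta(z):=\prod_j\vartheta(z_j)$, and consider the linear form
\[
\Lambda(f):=2^{-n}\int_{\comp^n}f\,\frac{|\Theta|}\Theta\,e^{-\pi|z|^2/2}dz=2^{-n}\int_{\comp^n}f\prod_j\frac{H(z_j)}{\vartheta(z_j)}\,dz.
\]
Its norm on $\fock_1$ equals $1$. Indeed, take a cut-off function $\chi_0\geq0$ on $\comp^n$, and put $\Theta_R:=\chi_0(\cdot/R)\Theta$. Then $\Lambda(\Theta_R)=\|\Theta_R\|_{(1)}$ is of order $R^{2n}$. The Bargmann projection fixes $\Theta$, and its kernel has weighted modulus $e^{-\pi|z-z'|^2/2}$. So it sends $\Theta_R$ to an element of $\fock_1$ at distance $O(R^{2n-1})$ from $\Theta_R$.

Fix $\rho<1$, and take $b$ from Lemma \ref{lem_corr}. Let $g,h$ be polynomials with $\|g\|_{(t)}=\|h\|_{(s)}=1$. Take $z^0$ from Lemma \ref{lem_peak}, and let $\eta_j$ be given by Lemma \ref{lem_corr} for the coordinate $z^0_j$. As $\eta_j$ vanishes at the simple poles of $1/\vartheta$, the Cauchy-Pompeiu formula gives $\int_\comp\frac f\vartheta\frac{\partial\eta_j}{\partial\overline z}dz=0$ for every entire $f$ on $\comp$. By Fubini's theorem, we may therefore replace each $H(z_j)$ in $\Lambda(gh)$ by $(H+2\partial\eta_j/\partial\overline z)(z_j)$.

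For $t$ so small that $nC\sqrt t\leq c_b$, the two lemmas give
\[
|g(z)|e^{-\pi t|z|^2/2}\prod_j\Big|1+\frac2H\frac{\partial\eta_j}{\partial\overline z}\Big|(z_j)\leq\exp\big(-n\rho\sqrt t+nCt^{3/4}\big).
\]
Hence $|\Lambda(gh)|\leq s^{-n}\exp(-n\rho\sqrt t+nCt^{3/4})$. It follows that every polynomial $P$ satisfies
\[
|\Lambda(P)|\leq\exp\big(-n\rho\sqrt t+O(t^{3/4})\big)\,\|P\|_{\odot,t}.
\]
Since $\Lambda$ has norm $1$ and polynomials are dense, $\kappa_n(t)\geq1+n\rho\sqrt t-O(t^{3/4})$. As $\rho<1$ is arbitrary, this completes the proof of Theorem \ref{thm_proj}.
\end{proof}

\end{document}
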